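\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks[4]

\begin{document}
\title{Nucleon matrix elements of the axial anomaly from neutral and charged
Goldberger--Treiman discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the proton and neutron form factors of the axial anomaly through
axial form factors, pion properties and pion--nucleon couplings. The relation
holds in QCD for any ratio $m_u/m_d$, with a remainder of order $m_um_d$. It
contains no low-energy constant through N$^3$LO of the two-flavour chiral
expansion, and it accounts for all non-analytic terms at N$^4$LO, where
two-loop graphs enter. Earlier calculations reach N$^2$LO and contain
undetermined constants. The leading remainder consists of two constants. We
show that chiral symmetry cannot fix either of them from the $S$-matrix or from
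matrix elements of vector, axial and scalar currents, so the relation is optimal
among those that use such data. Published inputs give the anomaly couplings
$\chi_g^p=1.85(8)$ and $\chi_g^n=0.03(8)$ at 2~GeV.
\end{abstract}

\section{Introduction}
The axial current of a quark flavour measures its share of the nucleon spin.
The divergence of this current contains the axial anomaly:
\begin{equation}
\partial^\mu(\bar q\gamma_\mu\gamma_5q)=2m_q\,\bar q i\gamma_5q+\tfrac14Q,
\qquad Q=\frac{\alpha_s}{\pi}G^a_{\mu\nu}\tilde G^{a\mu\nu}.
\label{anomaly}
\end{equation}
As in Ref.~\cite{Singh}, we write for $N=p,n$
\begin{equation}
\langle N(P+q)|Q|N(P)\rangle=2M_N\,\chi_g^N(t)\,\bar u_Ni\gamma_5u_N,
\qquad t=q^2 .
\end{equation}
This matrix element enters the singlet Goldberger--Treiman (GT) relation
\cite{NSV}, dark matter scattering \cite{Hill,Bishara} and $\mu\to e$
conversion \cite{HMN}. The number $-\chi_g^N(0)/4$ is the nucleon coupling of
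an axion that interacts only with gluons. Eq.~(\ref{anomaly}) alone does not
determine it from the axial charges $g_N^q$, because each flavour brings an
unknown pseudoscalar matrix element.

Gross, Treiman and Wilczek \cite{GTW} showed that matrix elements of $Q$
violate isospin at order $(m_d-m_u)/(m_d+m_u)$. The standard estimate
\cite{ChengLi,Cheng} neglects the singlet pseudoscalar current and reads
\begin{equation}
\frac14\chi_g^N(0)\simeq\frac{\sum_q g_N^q/m_q}{\sum_q1/m_q},\qquad q=u,d,s .
\label{CL}
\end{equation}
This is also the leading-order chiral result \cite{Bishara,GHPV}. Its error is
linear in the light quark masses, and Hill and Solon \cite{Hill} kept the
neglected matrix element as a parameter. The highest-order calculation known to
us is the N$^2$LO axion--nucleon coupling of Vonk, Guo and Mei\ss ner
\cite{VGM}. It contains unknown low-energy constants, which were sampled from
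assumed distributions.

Other approaches have been tried. Singh \cite{Singh} obtained
$|\chi_g|=1.014\pm0.102$ from QCD sum rules, with the sign left open and no
distinction between proton and neutron. Ref.~\cite{HMN} uses a large-$N_c$
estimate with a 30\% error. The form factor has been computed on the lattice
for $m_u=m_d$ \cite{Liang}. It has recently been studied in the chiral limit
\cite{Fukushima} and at leading order in the $U(3)$ theory \cite{Alda}.

Here we eliminate the unknown matrix element. For $m_u\ne m_d$ the isoscalar
pseudoscalar current appears in the divergence of the neutral isovector axial
current, but not in that of the charged one. We show that the rest of the
difference between these two divergences is given, through two-loop order, by
the pion poles and one constant. Two tree-level facts point in this direction
and are known. The isoscalar pseudoscalar coupling of the $\pi^0$ is tied to the
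strong pion mass splitting \cite{GL}. Charge symmetry breaking in the
$\pi^0NN$ vertex \cite{vKFG} involves the constants $d_{17},d_{18},d_{19}$
\cite{FMS,EM}, which also occur in Ref.~\cite{VGM}.

In Sec.~2 we obtain an exact identity for $\chi_g^N(t)$. In Sec.~3 we evaluate
its one unknown term and reach the main result, Eq.~(\ref{main}). Sec.~4 shows
that the remainder cannot be removed. Sec.~5 gives numerical values, and Sec.~6
compares them with the literature. The graphs are analysed in two Appendices.

\section{Axial currents and axial anomaly}
We work in QCD without electromagnetism, with operators renormalized so that
Eq.~(\ref{anomaly}) holds. Let $\tau_p=1$, $\tau_n=-1$ and
\begin{equation}
\begin{gathered}
\hat m=\frac{m_u+m_d}{2},\qquad \delta=\frac{m_d-m_u}{2},\qquad
\epsilon=\frac{\delta}{\hat m},\\
m_*=\frac{m_um_d}{m_u+m_d},\qquad
\kappa=\frac{m_*}{\delta}=\frac{2m_um_d}{m_d^2-m_u^2}.
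\end{gathered}
\end{equation}
With $\bar M=(M_p+M_n)/2$, we define the form factors
\begin{equation}
\begin{aligned}
\langle N|\partial^\mu(\bar q\gamma_\mu\gamma_5q)|N\rangle
 &=2M_ND_N^q(t)\,\bar u_Ni\gamma_5u_N,\\
\langle N|\bar qi\gamma_5q|N\rangle&=M_NH_N^q(t)\,\bar u_Ni\gamma_5u_N,\\
\langle p|\partial^\mu(\bar u\gamma_\mu\gamma_5d)|n\rangle
 &=2\bar MD_c(t)\,\bar u_pi\gamma_5u_n,\\
\langle p|\bar ui\gamma_5d|n\rangle&=\bar MH_c(t)\,\bar u_pi\gamma_5u_n .
\end{aligned}
\end{equation}
Each $D$ is the usual combination $G_A+tG_P/4M^2$ of axial and induced
pseudoscalar form factors. Thus $D_N^q(0)=g_N^q$ and $D_c(0)=g_A$. A
superscript $\pm$ denotes the flavour combination $u\pm d$.

The divergence equations give
\begin{equation}
D_N^q=m_qH_N^q+\tfrac14\chi_g^N,\qquad D_c=\hat mH_c .
\label{WI}
\end{equation}
A weighted sum and the difference of the $u$ and $d$ equations are
\begin{align}
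\tfrac14\chi_g^N&=\frac{m_dD_N^u+m_uD_N^d}{m_u+m_d}-m_*H_N^+,\label{sum}\\
D_N^-&=\hat mH_N^--\delta\,H_N^+ .\label{diff}
\end{align}
We solve Eq.~(\ref{diff}) for $H_N^+$ and use the charged equation. This gives
the exact identity
\begin{equation}
\begin{gathered}
\tfrac14\chi_g^N=\frac{m_dD_N^u+m_uD_N^d}{m_u+m_d}
+\kappa\big[D_N^--\tau_ND_c-\hat mY_N\big],\\
Y_N\equiv H_N^--\tau_NH_c .
\end{gathered}
\label{exact}
\end{equation}
On the right, only $Y_N$ is not an axial form factor. It vanishes at $\delta=0$
by isospin symmetry. The interchange $u\leftrightarrow d$ also gives, at fixed
$\hat m$ and $t$,
\begin{equation}
H_p^-(\delta)=-H_n^-(-\delta),\qquad H_c(\delta)=H_c(-\delta).
\label{CS}
\end{equation}
The second relation uses hermitian conjugation and the reality of $H_c$, which
follows from time reversal.

\section{Neutral and charged pseudoscalar currents}
We evaluate $Y_N$ in two-flavour chiral perturbation theory
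\cite{GL,GSS,BKM}, counting $\hat m$, $\delta$ and $t$ as $O(p^2)$. No expansion
in $m_s$ or $1/N_c$ is made. The leading term of $\chi_g^N$ is $O(1)$, and
N$^k$LO means $O(p^k)$. The symbol $O(p^k)$ allows logarithms. A
\emph{constant} is independent of $m_u$, $m_d$ and $t$. The chiral limits of
$g_A$ and $F_\pi$ are $g$ and $F$, and $m_\pi^2=2B\hat m$ at leading order.

Let $G_0$ and $G_c$ be the values of
$\langle0|\bar qi\gamma_5\tau^aq|\pi^a\rangle$ for $a=3$ and $a=1$. The charged
Ward identity gives $\hat mG_c=F_\pi m_{\pi^+}^2$ exactly, where
$F_\pi\simeq92$~MeV refers to the charged pion. We write the on-shell
pion--nucleon couplings as
\begin{equation}
\gamma_N=\frac{F_\pi\,g_{\pi^0NN}}{M_N},\qquad
\gamma_c=\frac{F_\pi\,g_{\pi^\pm pn}}{\bar M},
\end{equation}
normalized so that $\gamma_N\to\tau_Ng$ and $\gamma_c\to g$ in the chiral
limit. The exact pion poles are then
\begin{equation}
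\hat mH_N^-\big|_{\rm pole}=\frac{G_0}{G_c}\,
\frac{m_{\pi^+}^2\gamma_N}{m_{\pi^0}^2-t},\qquad
\hat mH_c\big|_{\rm pole}=\frac{m_{\pi^+}^2\gamma_c}{m_{\pi^+}^2-t}.
\label{poles}
\end{equation}

To find the rest, let $H_i$ with $i=p,n,c$ stand for $H_p^-,H_n^-,H_c$, and let
$m_i$ be the mass of the corresponding pion. Separating the one-pion reducible
graphs, we have
\begin{equation}
\hat mH_i(t)=W_i(t)\,\Gamma_i(t)+\hat mK_i(t).
\label{split}
\end{equation}
Here $W_i$ is $\hat m/F$ times the correlator of the pseudoscalar current with
the pion field. The one-pion irreducible vertices $\Gamma_i$ and $K_i$ couple
the pion and the current, respectively, to on-shell nucleons. Appendices~A and~B
show that
\begin{align}
\Gamma_N&=\tau_N\Gamma(t)+A_N+b\,\delta\,t+O(p^5),&
\Gamma_c&=\Gamma(t)+A_c+O(p^5),\label{Gamma}\\
K_N&=\tau_NK(t)+b'\delta+O(p^3),&
K_c&=K(t)+O(p^3),\label{K}
\end{align}
and
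\begin{gather}
W_i=\frac{w_i}{m_i^2-t}+R(t)+O(p^6),\label{W}\\
\frac{G_0}{G_c}=Z+b''\delta^2+O(p^6),\qquad
Z\equiv1+\frac{m_{\pi^+}^2-m_{\pi^0}^2}{32\pi^2F_\pi^2}
\ln\frac{m_\pi^2}{\mu^2}.\label{Z}
\end{gather}
The terms in these equations have the following properties.
\begin{itemize}
\item $b,b',b''$ are constants, and $b''$ compensates the dependence of $Z$ on
the arbitrary scale $\mu$.
\item $A_i=O(p^2)$ depends on the quark masses but not on $t$.
\item $\Gamma$, $K$ and $R$ do not depend on $\delta$. They contain the
two-loop three-pion cuts, which we shall not need to compute.
\item $\Gamma=g+O(p^2)$ is linear in $t$ at order $p^2$, and $R=O(p^4)$.
\item $w_i=2B\hat m+O(p^4)$, $w_N-w_c=O(p^6)$ and
$m_{\pi^+}^2-m_{\pi^0}^2=O(p^4)$.
\end{itemize}

The non-pole part of Eq.~(\ref{split}) is
\begin{equation}
w_i\,\frac{\Gamma_i(t)-\Gamma_i(m_i^2)}{m_i^2-t}+R(t)\Gamma_i(t)+\hat mK_i(t)
+O(p^6).
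\end{equation}
Take the combination $(i=N)-\tau_N(i=c)$. In the first term the $A_i$ drop out,
and $b\,\delta\,t$ gives $-2Bb\,\hat m\delta$. The $O(p^2)$ part of $\Gamma$ is
linear in $t$, so its difference quotient does not depend on $m_i$ and cancels.
The higher parts of $\Gamma$ cancel up to the relative $O(p^2)$ splitting of
the pion masses, leaving $O(p^5)$. The second term gives $O(p^6)$, and the
third gives $b'\hat m\delta$. Hence
\begin{equation}
\hat mY_N=\hat mH_N^-\big|_{\rm pole}-\tau_N\hat mH_c\big|_{\rm pole}
+\hat m\delta\,\big[b'-2Bb+O(p)\big].
\label{Y}
\end{equation}
The error carries a factor $\delta$ because each chiral order is a polynomial
in $\delta$ (Appendix~A) and the whole expression vanishes at $\delta=0$.

Now define
\begin{equation}
\Delta_N(t)=\frac{Z\,m_{\pi^+}^2\gamma_N}{m_{\pi^0}^2-t}-D_N^-(t),\qquad
\Delta_c(t)=\frac{m_{\pi^+}^2\gamma_c}{m_{\pi^+}^2-t}-D_c(t).
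\label{Delta}
\end{equation}
The number $\Delta_c(0)=\gamma_c-g_A$ is the ordinary GT discrepancy, and
$\Delta_N(0)$ is its neutral counterpart. We insert Eqs.~(\ref{poles}),
(\ref{Z}) and (\ref{Y}) in Eq.~(\ref{exact}), and use
$\kappa\hat m\delta=m_um_d/2$. The result is
\begin{equation}
\boxed{\begin{aligned}
\frac14\chi_g^N(t)={}&\frac{m_dD_N^u(t)+m_uD_N^d(t)}{m_u+m_d}
-\frac{2m_um_d}{m_d^2-m_u^2}\big[\Delta_N(t)-\tau_N\Delta_c(t)\big]\\
&+m_um_d\Big[\lambda_1+\lambda_2\,\frac{\tau_N\,\epsilon\,m_\pi^2}{m_\pi^2-t}
+O(p)\Big],
\end{aligned}}
\label{main}
\end{equation}
with the constants $\lambda_1=Bb-b'/2$ and $\lambda_2=-gb''/2$.

The first line involves only $m_u/m_d$, matrix elements of axial currents and
on-shell quantities. It is complete through $O(p^3)$. At $O(p^4)$ it reproduces
every single and double chiral logarithm and the three-pion cut, since the
second line has none at that order.

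We check Eq.~(\ref{main}) in three limits.

(i) For $m_u\to0$ it gives $\chi_g^N=4D_N^u$, as Eq.~(\ref{WI}) requires.

(ii) For $m_u\to m_d$ it stays finite and becomes
\begin{equation}
\chi_g(t)=2D^+(t)-2\hat m\,\frac{\partial\Delta_p(t)}{\partial\delta}
\Big|_{\delta=0}+4\hat m^2\big[\lambda_1+O(p)\big].
\label{iso}
\end{equation}

(iii) In the lowest-order three-flavour theory, $\Delta_c=0$ and $Z=1$. To
first order in $1/m_s$, $\pi^0$--$\eta$ mixing gives
\begin{equation}
\gamma_N=\tau_Ng_A+\frac{\delta}{2m_s}(g_N^+-2g_N^s),\qquad
\frac{m_{\pi^+}^2}{m_{\pi^0}^2}=1+\frac{\epsilon\,\delta}{2m_s}.
\end{equation}
With $a_N=(g_N^++\tau_N\epsilon g_A)/2$, this means
$\Delta_N(0)=(\delta/m_s)(a_N-g_N^s)$. Eq.~(\ref{main}) then yields
$\chi_g^N(0)/4=a_N-(m_*/m_s)(a_N-g_N^s)$, which is the expansion of
Eq.~(\ref{CL}).

\section{Pseudoscalar currents and the quark mass determinant}
We now ask whether further data on the currents could determine $\lambda_1$ and
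$\lambda_2$. The argument that they cannot is similar in spirit to that of
Kaplan and Manohar \cite{KM}, though the transformation is different.

Couple QCD to vector and axial sources, and add
$-\bar q(s-i\gamma_5j)q+\theta Q/8$ to the Lagrangian. Here
${\cal M}=s+ij$ is a $2\times2$ matrix that includes the quark masses. Phases of
the heavier quark masses are absorbed in $\theta$. By Eq.~(\ref{anomaly}),
\begin{equation}
\Phi={\rm Im}\big(e^{-i\theta}\det{\cal M}\big)
\end{equation}
is invariant under all local chiral transformations, including the anomalous
one. It is odd under $P$ and even under $C$. If $X$ is a chirally invariant
operator with the same discrete symmetries, we may add $\Phi X$ to the
effective Lagrangian without violating any Ward identity.

Now $\Phi$ vanishes identically when $\theta=0$ and ${\cal M}(x)$ is hermitian,
whatever the vector and axial sources. The new term therefore changes no mass,
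no $S$-matrix element and no Green function of vector, axial or scalar
currents. This holds to all orders and for all quark masses.

To first order in the other sources, however,
$\Phi=m_dj_u+m_uj_d-m_um_d\,\theta$. The effective operators change by
\begin{equation}
\begin{gathered}
\bar ui\gamma_5u\to\bar ui\gamma_5u+m_dX,\qquad
\bar di\gamma_5d\to\bar di\gamma_5d+m_uX,\\
Q\to Q-8m_um_dX .
\end{gathered}
\end{equation}
With $U$ the pion matrix field, two admissible operators are, at $\theta=0$,
\begin{equation}
X_1=\partial_\mu(\bar N\gamma^\mu\gamma_5N),\qquad
X_2=i\,{\rm tr}({\cal M}U^\dagger-U{\cal M}^\dagger)
=-\frac{4\delta}{F}\pi^3+\dots
\end{equation}
At leading order, $X_1$ shifts $\chi_g^N$ by a multiple of $m_um_d$. Through
pion exchange, $X_2$ shifts it by a multiple of
$m_um_d\,\tau_N\delta/(m_\pi^2-t)$. Since $2B\delta=\epsilon m_\pi^2$, these
are exactly the two terms in the second line of Eq.~(\ref{main}).

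Thus $\lambda_1$ and $\lambda_2$ can be varied independently while all the data
listed above stay fixed. Through $O(p^4)$, Eq.~(\ref{main}) extracts everything
that chiral symmetry and those data imply for $\chi_g^N$. QCD does fix the two
constants, but finding them needs further dynamical input.

\section{Anomaly couplings of the proton and neutron}
We set $t=0$. The measured difference between charged and neutral couplings is
affected by the electromagnetic pion mass splitting, so we use a form that does
not need it. The combinations
\[
g_p^--g_n^--2g_A,\qquad \gamma_p-\gamma_n-2\gamma_c,\qquad
g_p^++g_n^+-2g_A^{u+d},
\]
where $g_A^{u+d}$ is the isospin-symmetric charge, are even in $\delta$ and
vanish with it. By the counting of Appendix~A they are $O(p^4)$, as is $Z-1$.
Dropping terms of this order in Eq.~(\ref{main}), we get
\begin{equation}
\begin{aligned}
\tfrac14\chi_g^{p,n}&=\tfrac12\big(g_A^{u+d}\pm\epsilon g_A\big)+C_s\pm C_v,\\
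C_s&=\frac{\epsilon}{4}\,\eta_--\frac{\kappa}{2}\,(\gamma_p+\gamma_n-\eta_-),\\
C_v&=\frac14\,\eta_+-\kappa\,\gamma_p\,
\frac{m_{\pi^+}^2-m_{\pi^0}^2}{m_\pi^2},
\end{aligned}
\label{num}
\end{equation}
where $\eta_\pm=(g_p^u-g_n^d)\pm(g_p^d-g_n^u)$. The inputs are listed in
Table~\ref{tab:in}. We also use $F_\pi=92.2$~MeV and $m_\pi=135$~MeV.

\begin{table}[ht]
\centering
\caption{{\footnotesize Input parameters. Scale-dependent quantities refer to
the $\overline{\rm MS}$ scheme at 2~GeV.}}
\label{tab:in}
\begin{tabular}{lcccc}
\hline\hline
Parameter & $m_u/m_d$ & $g_A^{u+d}$ & $g_A$ & $\ell_7$\\
Value & 0.465(24) & 0.458(16) & 1.276(26) & 0.0025(14)\\
Ref. & \cite{FLAG} & \cite{ETMC} & \cite{PDG}, see text & \cite{l7}\\
\hline
Parameter & $f_p^2$ & $f_0^2-f_p^2$ & $g_p^u-g_n^d$ & $g_p^d-g_n^u$\\
Value & 0.0770(5) & 0.0010(10) & $-0.0061(13)$ & $-0.0018(6)$\\
Ref. & \cite{RKE} & \cite{RKE} & \cite{STY} & \cite{STY}\\
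\hline\hline
\end{tabular}
\end{table}

The mass ratio gives $\epsilon=0.365(22)$ and $\kappa=1.187$. We have enlarged
the error of the measured $g_A$ to 2\%, to allow for radiative corrections
\cite{Cirigliano}. The first term of Eq.~(\ref{num}) is then $0.462(17)$ for
the proton and $-0.004(17)$ for the neutron.

The pseudovector couplings $f_p^2$ and $f_0^2=f_pf_n$ come from
nucleon--nucleon scattering. In their conventional normalization,
\begin{equation}
\gamma_p=\frac{2F_\pi\sqrt{4\pi f_p^2}}{139.57\ {\rm MeV}}=1.300,\qquad
\gamma_p+\gamma_n=-\gamma_p\frac{f_0^2-f_p^2}{f_p^2}=-0.017(18).
\end{equation}
The last error includes an assumed electromagnetic uncertainty of 0.5\% in
$f_n/f_p$.

The charge differences of Ref.~\cite{STY} refer to $m_u/m_d=0.553$. Rescaling
them linearly in $\epsilon$ gives $\eta_-=-0.0055$ and $\eta_+=-0.0100$. We
assign each a 100\% error, because they rest on a three-flavour extrapolation
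of lattice data. By Eq.~(\ref{l7}), the strong splitting is
$(m_{\pi^+}^2-m_{\pi^0}^2)/m_\pi^2=0.0014(8)$.

Adding errors in quadrature, we find $C_s=0.0063(115)$ and $C_v=-0.0047(28)$.
We estimate the omitted terms dimensionally, with the $\eta$ mass as the scale,
as $(1-\epsilon^2)m_\pi^4/m_\eta^4\simeq0.003$. This is an estimate and not a
bound. The result is
\begin{equation}
\chi_g^p=1.85(7)(5)(1),\qquad \chi_g^n=0.03(7)(5)(1).
\label{values}
\end{equation}
The errors come from the first term of Eq.~(\ref{num}), from $C_{s,v}$, and
from the omitted terms. The earlier value $f_0^2-f_p^2=0.0029(10)$ of
Ref.~\cite{Granada} would raise both couplings by 0.08. We use Ref.~\cite{RKE}
because it quantifies the systematic errors.

\section{Summary and conclusion}
Table~\ref{tab:comp} compares Eq.~(\ref{values}) with earlier work.
Table~\ref{tab:ps} gives the pseudoscalar couplings of Ref.~\cite{Singh} that
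depend on the anomaly. By Eq.~(\ref{WI}) these are
$\chi_P^+=g_N^+/2-\chi_g^N/4$ and $\chi_s=g_N^s/2-\chi_g^N/8$.

\begin{table}[ht]
\centering
\caption{{\footnotesize The anomaly coupling. We have converted
Refs.~\cite{VGM} and \cite{HMN} using $\chi_g=-4g_{aNN}$ and
$\chi_g=-2\tilde a_N/M_N$. Ref.~\cite{Singh} gives only the modulus and quotes
further errors of about 25\%.}}
\label{tab:comp}
\begin{tabular}{lccc}
\hline\hline
 & $\chi_g^p$ & $\chi_g^n$ & Average or common value\\
\hline
This work & 1.85(8) & 0.03(8) & 0.94(6)\\
\cite{VGM} (N$^2$LO) & 1.72(20) & $-0.03(18)$ & \\
\cite{HMN} (large $N_c$) & & & 0.83(26)\\
\cite{Singh} (sum rule) & & & 1.01(10)\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{{\footnotesize Pseudoscalar couplings, with $g_N^s=-0.035(13)$ as in
Ref.~\cite{VGM}.}}
\label{tab:ps}
\begin{tabular}{lcc}
\hline\hline
 & $\chi_P^+$ & $\chi_s$\\
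\hline
This work, proton & $-0.24(2)$ & $-0.249(12)$\\
This work, neutron & $0.22(2)$ & $-0.021(12)$\\
\cite{Singh} & $0.002(48)$ & $-0.252(39)$\\
\hline\hline
\end{tabular}
\end{table}

The sum rule value is close to our average, but describes neither nucleon. We
regard the agreement as accidental. The sum rules of Ref.~\cite{Singh} are
dominated by twist-two terms of the longitudinal axial correlator that carry no
quark mass and no power of $\alpha_s$. For a massless on-shell quark of
momentum $k$, the direct graph for this correlator is proportional to
\begin{equation}
\bar u(k)\,\slashed q\gamma_5\frac{1}{\slashed k+\slashed q}\,
\slashed q\gamma_5\,u(k)=\bar u(k)\,\slashed q\,u(k).
\end{equation}
The crossed graph, with $q\to-q$, cancels it, so those terms should be absent.

Our total error is less than half that of Ref.~\cite{VGM}. Part of this gain
comes from newer lattice input and from using physical axial charges
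throughout. The new element is that the remaining correction is now fixed by
data, whereas Eq.~(\ref{CL}) approximates it and Ref.~\cite{VGM} estimates it
by naturalness. With present data it is compatible with zero, so our central
values stay close to the leading-order ones. A lattice calculation of
$\partial\Delta_p/\partial\delta$ could improve it without any insertion of the
gluonic operator.

In summary, Eq.~(\ref{main}) reduces the theoretical error of the nucleon
anomaly form factors from first to second order in the light quark masses. It
includes all non-analytic terms through two loops. The two constants left at
that order are precisely those on which the currents and the $S$-matrix place
no chiral constraint. The derivation holds order by order in the chiral
expansion of QCD. Electromagnetism enters only through the errors assigned to
the inputs.

\appendix
\section{Appendix: Isospin breaking in the irreducible nucleon vertices}
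We derive Eqs.~(\ref{Gamma}) and (\ref{K}) in the heavy-baryon theory with
dimensional regularization \cite{BKM,FMS}. The mass matrix is
${\cal M}=\hat m-\delta\tau^3+ij^a\tau^a$, and we work to first order in $j^a$.

\paragraph{Counting.}
A vertex with $n$ derivatives and $k$ factors of ${\cal M}$ has dimension
$d=n+2k$. A graph with $L$ loops contributes to $\Gamma_i$ or $\hat mK_i$ at
order $p^\nu$, where
\begin{equation}
\nu=2L+e,\qquad e=\sum_{\rm mesonic}(d-2)+\sum_{\rm nucleon}(d-1).
\end{equation}
We use three properties of the standard Lagrangian.
\begin{enumerate}
\item[(a)] The lowest-order vertices do not contain $\delta$. The $d=1$ nucleon
vertices contain no ${\cal M}$. In the mesonic mass term $\delta$ drops out
because $U+U^\dagger$ is a multiple of the unit matrix.
\item[(b)] The nucleon propagator and the $d=1$ vertices do not depend on the
nucleon three-momentum. Each $d=1$ vertex has one derivative.
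\item[(c)] The only $d=2$ term quadratic in the nucleon three-momentum is the
kinetic energy.
\end{enumerate}

Let the nucleons have three-momenta $\mp\vec q/2$. By parity and rotation
invariance, the amplitude is $\vec\sigma\cdot\vec q$ times a function of
$\vec q^{\,2}$. The residual energies of the external nucleons are
\[
\vec q^{\,2}/8M+(\hbox{terms linear in $\hat m$ and $\delta$})+O(p^3),
\]
where $M$ is the mass in the chiral limit and the $p^3$ term does not depend on
$\delta$. We expand loop integrands in these energies. Each power of their
$O(p^2)$ part counts as one unit of $e$, and the $p^3$ term counts as two. This
also covers the energy transfer $q_0=O(\delta)$ of the charged transition.

By (a), $\delta$ enters only through insertions. Each order is therefore a
polynomial in $\delta$, and each factor of $\delta$ in a loop graph costs at
least one unit of $e$. It follows that two-loop graphs do not depend on
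$\delta$ for $\nu\le4$, and that terms containing $\delta^2$ start at $\nu=4$.
It remains to study trees and one-loop graphs with $e\le2$.

\paragraph{One-loop graphs.}
A mesonic vertex has an even number of legs, counting the source as a leg. If
the external leg ends on a mesonic vertex, the graph is either one-pion
reducible or has at least two loops. An irreducible one-loop graph therefore
has its external leg on the nucleon line. It has a single internal pion line,
possibly with a two-point insertion.

Assign the loop momentum $l$ to this pion line, so that the external momenta run
along the nucleon line. By (b), the graph is a polynomial in $\vec q$. A factor
of $\delta$ can arise in two ways.
\begin{enumerate}
\item[(1)] It costs one unit. It then comes from a $d=2$ nucleon vertex or an
external energy, and carries no three-momentum. At most one unit is left.
\item[(2)] It costs two units. It then comes from a $d=3$ nucleon vertex, which
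has one derivative, or from a $d=4$ insertion on the pion line, which carries
no $\vec q$. All other vertices are of lowest order.
\end{enumerate}

Consider $\Gamma_i$. Among lowest-order vertices, only the one that holds the
external pion can supply a power of $\vec q$. In case (2) the degree in
$\vec q$ is therefore at most two. In case (1) the degree could reach three
only if the last unit supplied two powers of nucleon momentum. By (c), this
unit would be a kinetic insertion or the external kinetic energy. On each
internal nucleon propagator these two occur together, in the combination
\begin{equation}
\frac{\vec q^{\,2}}{8M}-\frac{(\pm\vec q/2-\vec l\,)^2}{2M}
=\frac{\pm\vec q\cdot\vec l-\vec l^{\,2}}{2M},
\end{equation}
which is of first degree in $\vec q$. So the degree is again at most two.

The only allowed structure of degree at most two is $\vec\sigma\cdot\vec q$.
The $\delta$-dependent one-loop part of $\Gamma_i$ is thus independent of $t$
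through $O(p^4)$. One-loop graphs with $e=0$ have degree one, so they too are
independent of $t$.

Consider next $K_i$. The source sits on a nucleon vertex with $d\ge2$ and costs
at least one unit. A vertex that contains both the source and $\delta$ has
$d\ge4$ and costs too much. Only case (1) remains, with the source on a $d=2$
vertex, which then has no derivative. Such a graph does not depend on $\vec q$
and must vanish. Hence $\hat mK_i$ has no $\delta$-dependent loop contribution
through $O(p^4)$.

\paragraph{Trees and external factors.}
After $\vec\sigma\cdot\vec q$ is removed, tree graphs and spinor normalization
factors are power series in $\hat m$, $\delta$, $\vec q^{\,2}$ and the nucleon
mass shifts. Through $O(p^4)$, the only term that depends on both $\delta$ and
$t$ is a constant times $\delta\,t$. In the charged case, the substitution
$\vec q^{\,2}=-t+q_0^2$ adds only a multiple of $\delta^2$. The trees of $K_i$
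start with a constant, so their $\delta$-dependence through $O(p^2)$ is a
constant times $\delta$.

The nucleon wave-function factors follow from self-energy graphs. The argument
above applies to these with no external pion. Their loop parts that depend on
$\delta$ start at $O(p^3)$ and, through $O(p^4)$, have degree at most one in
$\vec q$. By symmetry they are then independent of $\vec q$, as is the loop
part of order $p^2$.

In products of these factors, a term that depends on both $\delta$ and $t$
could also arise from two $O(p^2)$ terms. At order $p^2$, dependence on either
variable comes only from trees. Such a product is again a constant times
$\delta\,t$.

Finally, $\Gamma_i$ and $K_i$ separately obey Eq.~(\ref{CS}). Terms linear in
$\delta$ are therefore equal for $p$ and $n$, and absent in the charged channel.
This proves Eqs.~(\ref{Gamma}) and (\ref{K}), together with the stated
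properties of $\Gamma$ and $A_i$.

\section{Appendix: The pseudoscalar current--pion correlator}
We derive Eqs.~(\ref{W}) and (\ref{Z}). Choose
$U=\sqrt{1-\vec\pi^{\,2}/F^2}+i\vec\pi\cdot\vec\tau/F$. The lowest-order
Lagrangian is
\begin{equation}
{\cal L}_2=\frac12(\partial\vec\pi)^2
+\frac{(\vec\pi\cdot\partial\vec\pi)^2}{2(F^2-\vec\pi^{\,2})}
+2B\hat mF^2\sqrt{1-\vec\pi^{\,2}/F^2}+2BF\,j^a\pi^a .
\end{equation}
We take the $d=4$ Lagrangian in the form without derivatives of ${\cal M}$
\cite{GSS}. Its only term that contains both pions and $\delta$ is
\[
-\frac{\ell_7B^2}{4}\big[{\rm tr}({\cal M}U^\dagger-U{\cal M}^\dagger)\big]^2
=\frac{4\ell_7B^2\delta^2}{F^2}(\pi^3)^2 .
\]
In these variables it is purely a mass term. It gives the known splitting
\cite{GL}
\begin{equation}
m_{\pi^+}^2-m_{\pi^0}^2=\frac{2\epsilon^2\ell_7\,m_\pi^4}{F^2}+O(p^6).
\label{l7}
\end{equation}

Write $W_i=V_i(t)/[2B\hat m+\Sigma_i(t)-t]$. Here $\Sigma_i$ is the pion
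self-energy and $V_i=2B\hat m+\dots$ is the irreducible source--pion vertex.
At relative order $p^2$ only tadpoles and $d=4$ trees contribute. At that order
$V_i$ is independent of $t$ and $\Sigma_i$ is linear in $t$.

At relative order $p^4$, dependence on $\delta$ comes from tadpoles with the
mass insertion above, and from $d=6$ trees. By charge symmetry these trees
contain $\delta^2$. That leaves room for only one of the following: two
derivatives, a factor $\hat m$, or the source. So the $\delta$-dependent part
of $V_i$ is again independent of $t$, and that of $\Sigma_i$ is again linear.

The non-pole part of $W_i$ comes from the $t$-dependence of $V_i$ and the
curvature of $\Sigma_i$. It therefore starts at $O(p^4)$ and does not depend on
$\delta$ at that order. The residue depends on $\delta$ only at relative order
$p^4$. This proves Eq.~(\ref{W}) and the stated properties of $R$ and $w_i$.

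It remains to compute $G_i=(F/\hat m)V_i(1-\Sigma_i')^{-1/2}$ at the pole. The
source term in ${\cal L}_2$ is linear in the pion field, so it generates no
tadpole in $V_i$. The derivative interaction gives
\begin{equation}
1-\Sigma_i'=1+\frac{T(m_i^2)}{F^2}+\dots,\qquad
T(m^2)=\frac{m^2}{16\pi^2}\ln\frac{m^2}{\mu^2},
\end{equation}
where the pion in the loop has the same Cartesian isospin index as the external
one. The $\ell_7$ insertion only shifts its mass. All other contributions
through relative order $p^4$ are either common to the two channels or constant
multiples of $\delta^2$. Hence
\begin{equation}
\frac{G_0}{G_c}=1+\frac{T(m_{\pi^+}^2)-T(m_{\pi^0}^2)}{2F^2}
+{\rm const}\cdot\delta^2+O(p^6).
\end{equation}
We expand to first order in the splitting and absorb the non-logarithmic term
in $b''$. This gives Eq.~(\ref{Z}).

\end{document}
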